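\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\epsilon}
\newcommand{\vp}{\varphi}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\II}{\mathcal I}
\newcommand{\B}{{\rm B}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tp}{top}

\begin{document}

\title[Inversion of the period matrix by the dual arrangement]
{Inversion of the hypergeometric period matrix of an arrangement by its dual}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider an arrangement of $N$ hyperplanes in a $k$-dimensional affine space
and the dual arrangement, which has dimension $n=N-k-1$. In the real case,
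Mukherjee and Varchenko computed the product of the determinants of the two
hypergeometric period matrices. We compute the product of the matrices
themselves. In dual bases, one period matrix times the transpose of the other
is the scalar $\prod\Gamma(\al_j+1)/\Gamma(\sum\al_j+1)$. This holds for all
complex arrangements, with no general position or nonresonance assumption.
The dual bases come from two perfect pairings, defined over $\Z$ for forms and
over $\Z[t_1^{\pm1},\dots,t_N^{\pm1}]$ for cycles. For real arrangements the
second pairing is a canonical bijection between the bounded domains.
\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\C^N$ be an affine subspace of dimension $k$. The coordinate
hyperplanes cut out an arrangement on $X$. Every essential affine arrangement,
with any choice of defining polynomials, is obtained in this way. Attach a
weight $\al_j$ to the coordinate $x_j$ and put $x^\al=\prod x_j^{\al_j}$. The
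{\it hypergeometric integrals} of the arrangement are the integrals of the forms
$$
x^\al\ \al_{j_1}\frac{dx_{j_1}}{x_{j_1}}\wedge\dots\wedge
\al_{j_k}\frac{dx_{j_k}}{x_{j_k}}
$$
over twisted cycles with boundary on the hyperplanes. If $X$ is real, the
bounded domains are a basis of cycles. Integrating suitable integer
combinations of these forms over a basis of cycles, one gets the
{\it period matrix} $P_X(\al)$, a square matrix whose size we call $\beta$.
Its determinant was evaluated in \cite{V1} and \cite{DT}.

Suppose that $0\notin X$. The {\it dual arrangement} is the one cut out on
$$
Y=\{\,y\in\C^N\ :\ x_1y_1+\dots+x_Ny_N=1\ \text{ for all } x\in X\,\},
$$
an affine space of dimension $n=N-k-1$. Put
$$
\B(\al)=\frac{\Gamma(\al_1+1)\cdots\Gamma(\al_N+1)}{\Gamma(\al_1+\dots+\al_N+1)}\ .
$$
For real dual arrangements without repeated hyperplanes, positive weights, and
a suitable choice of branches, Mukherjee and Varchenko \cite{MV} proved that
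\begin{equation}\label{eq:MV}
\det P_X(\al)\cdot\det P_Y(\al)=\bigl(e^{\pi i\sum\al_j}\,\B(\al)\bigr)^\beta .
\end{equation}

We show that \eqref{eq:MV} is the determinant of a matrix identity. In dual
bases,
\begin{equation}\label{eq:intro}
P_X(\al)\,P_Y(\al)^T=\B(\al)\cdot{\rm Id}\, ,
\end{equation}
see Theorem \ref{main}, our main result. (The exponential in \eqref{eq:MV}
comes from the branches.) This strengthens \eqref{eq:MV} in three ways.
\begin{enumerate}
\item[$\bullet$] There are $\beta^2$ relations in place of one. They express
every $n$-dimensional period of $Y$ through the $k$-dimensional periods of $X$.
\item[$\bullet$] The arrangements may be complex and may have repeated
hyperplanes. The weights may be any complex numbers with $\re\al_j>0$,
resonant or not, and the identity continues meromorphically to all weights.
\item[$\bullet$] The duality is integral. The twisted cycles of $X$ and of $Y$
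form dual free modules over $\Z[t_1^{\pm1},\dots,t_N^{\pm1}]$, see Theorems
\ref{free} and \ref{perfect}. In the real case, the cycle dual to a bounded
domain of $X$ is the bounded domain of $Y$ in the same orthant.
\end{enumerate}

\medskip\noindent
{\bf Example.} The planes
$$
X=\{(u,\,1-u,\,v,\,1-v,\,v-u)\},\qquad Y=\{(v,\,u,\,1-v,\,1-u,\,v-u)\}
$$
in $\C^5$ are dual. Each arrangement has two triple points and two bounded
domains. Let
$$
I_{pq}=\int_{0<u<v<1}x^\al\,\frac{du\,dv}{x_px_q}\ ,\qquad
I'_{pq}=\int_{0<u<v<1}y^\al\,\frac{du\,dv}{y_py_q}\ .
$$
One of the four entries of \eqref{eq:intro} reads
$$
\al_1\al_2\al_3\al_4\,\bigl(I_{14}\,I'_{23}-I_{23}\,I'_{14}\bigr)=\B(\al).
$$
When all weights are $1$, it says that $(11^2-1)/120^2=1/120$.

\medskip

A duality between hypergeometric functions of complementary dimensions goes
back to Gelfand and Graev \cite{GG}. For arrangements in general position and
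non-integral weights, Kita and Matsumoto \cite{KM} turned it into a linear
relation between the period matrix at $\al$ and the dual period matrix at
$-\al$. Together with the twisted period relations of \cite{CM}, their result
gives a relation of the type \eqref{eq:intro} in that case. For arbitrary real
arrangements and nonresonant weights, the twisted period relations were made
explicit by Lam \cite{L}, see also \cite{EM}. They compare the weights $\al$
and $-\al$ on one arrangement. For the period matrices of an arbitrary dual
pair, we know of no earlier result beyond \eqref{eq:MV}.

Our tool is the map $h(x,y)=(x_1y_1,\dots,x_Ny_N)$ from $X\times Y$ to the
hyperplane $\sum z_j=1$. Its fibers are the critical sets of master functions,
and in that role it is well known, see \cite{ADH}, \cite{AEP}. Pulling back
Dirichlet's integral by $h$ gives a bilinear relation between periods. This
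extends the change of variables used by Anderson \cite{A} for points on a line.
The main work is to prove that the pairing of cycles defined by $h$ is perfect
for complex arrangements and all local systems.

Section \ref{sec:arr} defines the forms and cycles of one arrangement. Section
\ref{sec:dual} constructs the two pairings for a dual pair. The main theorem
and its corollaries are stated in Section \ref{sec:main}, and the proofs are
collected in Section \ref{sec:proofs}. Appendix A shows that Dixon's
determinant evaluation is a special case of \eqref{eq:intro}. Appendix B gives
a version for real arrangements with exponential factors.

\section{Arrangements, forms and cycles}\label{sec:arr}

Let $J=\{1,\dots,N\}$. In this section $X\subset\C^N$ is an affine subspace of
dimension $k\geq0$ that lies in no coordinate hyperplane. Coordinates may be
proportional or constant on $X$.

\subsection{Edges and the nerve}\label{sec:nerve}
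For $I\subset J$ put $X_I=\{x\in X: x_j=0 \text{ for } j\in I\}$. A nonempty
set $X_I$ is an {\it edge}. Denote
\begin{enumerate}
\item[$\bullet$] $D_X=\bigcup_jX_{\{j\}}$ and $U=X\setminus D_X$,
\item[$\bullet$] $K_X=\{I\subset J: X_I\neq\emptyset\}$, the {\it nerve}, a
simplicial complex,
\item[$\bullet$] $J(L)=\{j: x_j|_L=0\}$, for an edge $L$.
\end{enumerate}

Let $E$ be the exterior algebra over $\Z$ on $\ep_1,\dots,\ep_N$, with
monomial basis $\ep_I$. Multiplication by $\ep=\ep_1+\dots+\ep_N$ makes $E$ a
complex. Let $\II_X$ be the ideal spanned by the $\ep_I$ with $I\notin K_X$.
Then $E_X=E/\II_X$ is the reduced cochain complex of $K_X$, shifted by one. Put
$$
\Phi(X)=H^k(E_X)=\tilde H^{k-1}(K_X;\Z).
$$
The tensor product of the complexes of sheaves
$[\,\Z_X\to\Z_{X_{\{j\}}}\ep_j\,]$, $j\in J$, resolves the extension by zero of
$\Z_U$. All edges are contractible, so taking global sections gives
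\begin{equation}\label{eq:nerve}
H^*(X,D_X;\Z)=H^*(E_X).
\end{equation}

\subsection{Flags}
A {\it flag} is a chain of edges $\xi=(L^0\subset\dots\subset L^k=X)$ with
$\dim L^i=i$. Put
$$
\ep(L)=\sum_{j\in J(L)}\ep_j,\qquad
\vp(\xi)=\ep(L^0)\wedge\dots\wedge\ep(L^{k-1}).
$$
An ordering of the distinct hyperplanes singles out the $\beta${\bf nbc}-flags
of \cite{FT}. These are the flags used in \cite{DT} and \cite{MV}.

\begin{lemma}\label{flags}
Each $\vp(\xi)$ is a cocycle of $E_X$. The classes of the cocycles of the
$\beta${\bf nbc}-flags form a basis of $\Phi(X)$.
\end{lemma}

The proof is in Section \ref{pf:flags}.

\subsection{Cycles}
We record the arguments of all coordinates. Let
$$
\hat X=\{(r,\theta)\in\R_{\geq0}^N\times\R^N\ :\
(r_1e^{i\theta_1},\dots,r_Ne^{i\theta_N})\in X\}.
$$
Let $\hat D_X$ and $\hat U$ be the preimages of $D_X$ and $U$. The group
$\Z^N$ acts freely on $\hat X$, its $j$-th generator $t_j$ adding $2\pi$ to
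$\theta_j$. Hence
$$
\HH(X)=H_k(\hat X,\hat D_X;\Z)
$$
is a module over $R=\Z[t_1^{\pm1},\dots,t_N^{\pm1}]$. We call it the
{\it module of cycles}.

All chains below are compact subanalytic chains. They compute singular
homology, satisfy Stokes' formula, and are preserved by products and analytic
maps, see \cite{H}.

\subsection{Integrals}
Let $\al\in\C^N$. On $\hat U$ the function
$x^\al=\prod r_j^{\al_j}e^{i\al_j\theta_j}$ is single-valued. For $\psi\in E$,
let $\omega(\psi)$ be $x^\al$ times the form obtained from $\psi$ by the
substitution $\ep_j\mapsto\al_j\,dx_j/x_j$. If $X_I=\emptyset$, then the $dx_j$,
$j\in I$, are linearly dependent on $X$. So $\omega$ is defined on $E_X$, and
$d\omega(\psi)=\omega(\ep\wedge\psi)$. An integral over a chain in $\hat X$ is
taken over its part in $\hat U$.

\begin{lemma}\label{integrals}
Let $\re\al_j>0$ for all $j$. The integral of $\omega(\psi)$ over a chain in
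$\hat X$ converges absolutely and is holomorphic in $\al$. Moreover,
$$
\int_{\partial c}\omega(\psi)=\int_c\omega(\ep\wedge\psi),\qquad
\int_{t_jc}\omega(\psi)=e^{2\pi i\al_j}\int_c\omega(\psi).
$$
\end{lemma}

The proof is in Section \ref{pf:integrals}. By the lemma, the {\it period}
$\int_\gamma\omega(\vp)$ is well defined for $\gamma\in\HH(X)$ and
$\vp\in\Phi(X)$.

Let $\C_\al$ be the field $\C$ on which $t_j$ acts by $e^{2\pi i\al_j}$. Call
$\al$ {\it generic} if $\sum_{j\in S}\al_j\notin\Z$ for every nonempty
$S\subset J$. We will use the following theorem of Falk and Terao, which rests
on \cite{ESV} and \cite{STV}.

\begin{theorem}[\cite{FT}, Section 3]\label{FT}
For generic $\al$, the forms $\omega(\vp(\xi))$ of the $\beta${\bf nbc}-flags
give a basis of the twisted cohomology of $U$ in degree $k$. That is,
integration makes them a basis of the space dual to
$H_k(C_*(\hat U)\otimes_R\C_\al)$.
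\end{theorem}

The hypothesis in \cite{FT} is that no dense edge of the projective closure
has a nonnegative integer weight. To apply their theorem, discard the constant
coordinates and add up the weights of coinciding hyperplanes. The arrangement
is essential, so the weight of every proper edge is $\pm\sum_{j\in S}\al_j$
with $S\neq\emptyset$.

\section{Dual pairs}\label{sec:dual}

\subsection{Definition}
Let $k,n\geq0$ and $k+n+1=N$. Affine subspaces $X,Y\subset\C^N$ of dimensions
$k$ and $n$ form a {\it dual pair} if neither lies in a coordinate hyperplane
and
$$
x\cdot y=x_1y_1+\dots+x_Ny_N=1\qquad\text{for all } x\in X,\ y\in Y .
$$
By counting dimensions, $Y$ contains every vector whose product with all
points of $X$ is $1$, and vice versa.

The defining polynomials $f^j$ and $f_j$ of the dual arrangements of \cite{MV}
satisfy $1+\sum_j f^jf_j=0$. Thus $x_j=f^j$ and $y_j=-f_j$ define a dual pair.

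\begin{theorem}\label{free}
Let $X,Y$ be a dual pair. The homology of $(\hat X,\hat D_X)$ and the
cohomology of $E_X$ vanish in degrees other than $k$. The $R$-modules $\HH(X)$,
$\HH(Y)$ and the groups $\Phi(X)$, $\Phi(Y)$ are free, all of the same rank
$\beta$.
\end{theorem}

The proof is in Section \ref{pf:free}. It follows that for every $R$-algebra
$F$,
\begin{equation}\label{eq:base}
H_k\bigl(C_*(\hat X,\hat D_X)\otimes_RF\bigr)=\HH(X)\otimes_RF .
\end{equation}

\subsection{The pairing of forms}
For $a\in E$ let $\tp(a)$ be the coefficient of $\ep_1\wedge\dots\wedge\ep_N$
in $a$. If $\vp,\vp'\in E$ represent classes in $\Phi(X)$ and $\Phi(Y)$, put
$$
(\vp,\vp')=\tp(\ep\wedge\vp\wedge\vp')\in\Z .
$$
In the graded tensor product $E_X\otimes E_Y$ consider the element
$$
\varkappa=\bigwedge_{j=2}^N(\ep_j\otimes1+1\otimes\ep_j).
$$

\begin{lemma}\label{alexander}
The pairing $\Phi(X)\times\Phi(Y)\to\Z$ is well defined and perfect. If
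$\{\vp_s\}$ and $\{\vp'_s\}$ are dual bases, then $\varkappa$ is a cocycle
cohomologous to $\sum_s\vp_s\otimes\vp'_s$.
\end{lemma}

This is an explicit form of combinatorial Alexander duality for $K_X$ and
$K_Y$. The proof is in Section \ref{pf:alexander}.

\subsection{The pairing of cycles}
Let $Z=\{z\in\C^N:\sum z_j=1\}$. Let $\Sigma\subset Z$ be the open simplex on
which all $z_j$ are positive, oriented by $dz_2\wedge\dots\wedge dz_N$. Lift
its closure to $\hat Z$ with $\theta=0$.

\begin{lemma}\label{simplex}
$\HH(Z)$ is a free $R$-module with generator $[\Sigma]$.
\end{lemma}

The proof is in Section \ref{pf:simplex}. The map $h:X\times Y\to Z$ lifts to
$$
\hat h:\hat X\times\hat Y\to\hat Z,\qquad
\hat h\bigl((r,\theta),(r',\theta')\bigr)=\bigl((r_jr'_j)_j,\ \theta+\theta'\bigr).
$$
It sends $\hat D_X\times\hat Y$ and $\hat X\times\hat D_Y$ into $\hat D_Z$.
Define an $R$-bilinear pairing $\HH(X)\times\HH(Y)\to R$ by
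$$
\hat h_*(\gamma\times\gamma')=\langle\gamma,\gamma'\rangle\,[\Sigma].
$$

\begin{theorem}\label{perfect}
For every dual pair, the pairing $\langle\ ,\ \rangle$ is perfect over $R$.
\end{theorem}

The proof is in Section \ref{pf:perfect}.

\subsection{Bounded domains of a real pair}
Suppose that $X$ and $Y$ are the complexifications of
$X_\R,Y_\R\subset\R^N$. A {\it domain} of $X$ is a nonempty intersection of
$X_\R$ with an open orthant.

\begin{theorem}\label{real}
An orthant contains a bounded domain $\Delta$ of $X$ if and only if it contains
a bounded domain $\Delta^\vee$ of $Y$. In that case
$h:\Delta\times\Delta^\vee\to\Sigma$ is a diffeomorphism.

Orient the domains so that these diffeomorphisms preserve orientation. Lift the
closure of each $\Delta$ to $\hat X$ with constant arguments $\theta$, and the
closure of $\Delta^\vee$ to $\hat Y$ with arguments $-\theta$. Then
$\{[\Delta]\}$ and $\{[\Delta^\vee]\}$ are dual bases of $\HH(X)$ and $\HH(Y)$.
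\end{theorem}

The proof is in Section \ref{pf:real}.

\section{Inversion formula}\label{sec:main}

\subsection{Associated period matrices}
Let $X,Y$ be a dual pair. Take any bases $\{\gamma_s\}$ of $\HH(X)$ and
$\{\vp_s\}$ of $\Phi(X)$. By Theorem \ref{perfect} and Lemma \ref{alexander},
there are unique dual bases $\{\gamma'_s\}$ of $\HH(Y)$ and $\{\vp'_s\}$ of
$\Phi(Y)$. The {\it associated period matrices} are
\begin{equation}\label{eq:P}
P_X(\al)=\Bigl(\int_{\gamma_s}\omega(\vp_u)\Bigr)_{s,u=1}^\beta,\qquad
P_Y(\al)=\Bigl(\int_{\gamma'_s}\omega(\vp'_u)\Bigr)_{s,u=1}^\beta .
\end{equation}

\begin{theorem}\label{main}
For every dual pair of complex arrangements and all weights with $\re\al_j>0$,
the associated period matrices satisfy
$$
P_X(\al)\,P_Y(\al)^T=
\frac{\prod_{j=1}^N\Gamma(\al_j+1)}{\Gamma\bigl(\sum_{j=1}^N\al_j+1\bigr)}\cdot{\rm Id}\, .
$$
Both matrices extend meromorphically to $\al\in\C^N$, and the extensions
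satisfy the same identity.
\end{theorem}

The proof is in Section \ref{pf:main}.

\subsection{Complementary minors}
Jacobi's formula for the minors of an inverse matrix gives the following.

\begin{corollary}
Let $S,T\subset\{1,\dots,\beta\}$ have $m$ elements each, let $S^c,T^c$ be their
complements, and let $\sigma=\sum_{s\in S}s+\sum_{u\in T}u$. Then
$$
\det P_X\cdot\det\,(P_Y)_{S,T}=(-1)^\sigma\,\B(\al)^m\,\det\,(P_X)_{S^c,T^c}\, .
$$
\end{corollary}

For $m=\beta$ we get $\det P_X\cdot\det P_Y=\B(\al)^\beta$, now for complex
arrangements. For $m=1$ we get a formula for a single $n$-dimensional integral.

\subsection{Real arrangements}
For flags $\xi=(L^i)$ of $X$ and $\xi'=(M^i)$ of $Y$, let $d(\xi,\xi')$ be the
determinant of the $N\times N$-matrix whose rows are the indicator vectors of
$$
J,\quad J(L^0),\dots,J(L^{k-1}),\quad J(M^0),\dots,J(M^{n-1}).
$$
Clearly $d(\xi,\xi')=(\vp(\xi),\vp(\xi'))$. Theorem \ref{main} may be written as
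$P_X^TP_Y=\B(\al)\,{\rm Id}$. With Theorem \ref{real} this gives:

\begin{corollary}\label{cor:real}
For a real dual pair and any two flags,
$$
\sum_\Delta\ \int_\Delta\omega(\vp(\xi))\int_{\Delta^\vee}\omega(\vp(\xi'))
=\B(\al)\,d(\xi,\xi'),
$$
where $\Delta$ runs over the bounded domains of $X$.
\end{corollary}

Let $\xi$ and $\xi'$ run over the $\beta${\bf nbc}-flags. The matrix
$(d(\xi,\xi'))$ has determinant $\pm1$ by Lemmas \ref{flags} and
\ref{alexander}. If we pass from $y_j$ to $f_j=-y_j$, with argument
$\pi-\theta_j$ on $\Delta^\vee$, each term of the sum gains the factor
$e^{\pi i\sum\al_j}$. Taking determinants, we recover \eqref{eq:MV} up to a
sign, which depends on how the domains are ordered and oriented.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Lemma \ref{flags}}\label{pf:flags}
Put $B_i=J(L^i)\setminus J(L^{i+1})$. Subtracting consecutive factors gives
$\vp(\xi)=\bigwedge_{i=0}^{k-1}\sum_{j\in B_i}\ep_j$. Every monomial $\ep_I$ in
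this product has $X_I=L^0$. Hence
$\ep\wedge\vp(\xi)=(\ep-\ep(L^0))\wedge\vp(\xi)$ lies in $\II_X$.

Let $\mathcal F$ be the order complex of the edges other than $X$. We have
$I\subset J(X_I)$ and $X_{J(L)}=L$. So $I\mapsto X_I$ is a homotopy equivalence
from the barycentric subdivision of $K_X$ to $\mathcal F$. A flag $\xi$ is a top
simplex of $\mathcal F$; let $\xi^*$ be its indicator cochain. The subdivision
of a face $I$ with $|I|=k$ contains a simplex mapped onto $\xi$ exactly when $I$
has one element in each $B_i$, and that simplex is unique. Thus $\xi^*$ pulls
back to $\pm\vp(\xi)$. By \cite[Section 2]{FT}, the classes $\xi^*$ of the
$\beta${\bf nbc}-flags are a basis of $\tilde H^{k-1}(\mathcal F;\Z)$.
\qed

\subsection{Proof of Lemma \ref{integrals}}\label{pf:integrals}
Since $dx_j/x_j=dr_j/r_j+i\,d\theta_j$, the form $\omega(\psi)$ is a linear
combination of forms
$$
x^\al\bigwedge_{j\in S}\frac{dr_j}{r_j}\wedge\bigwedge_{j\in T}d\theta_j .
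$$
Project a compact subanalytic set of dimension $|S|+|T|$ to the coordinates
$r_j$, $j\in S$, and $\theta_j$, $j\in T$. Almost all fibers are finite, and the
number of components of a fiber is bounded. So the integral of the absolute
value of this form is at most a constant times
$\prod_{j\in S}\int_0^C r^{\re\al_j-1}dr$, locally uniformly in $\al$. This
proves convergence and holomorphy.

If all $\re\al_j>2$, the forms extend by zero to $C^1$ forms on $\R^{2N}$ that
vanish on $\hat D_X$. The first formula is then Stokes' formula. It extends to
$\re\al_j>0$ by analytic continuation. The second formula is clear.
\qed

\subsection{Real affine subspaces and orthants}
The next lemma is classical in linear programming, see \cite{M}. Its proof
uses the fact, noted in \cite{V2}, that a master function with positive weights
has exactly one critical point in each bounded domain.

\begin{lemma}\label{convex}
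Let $A,A'\subset\R^M$ be affine subspaces with $\dim A+\dim A'=M-1$ and
$a\cdot a'=1$ for all $a\in A$, $a'\in A'$. Let $O$ be an open orthant. Then
$A\cap O$ is nonempty and bounded if and only if $A'\cap O$ is. In that case the
coordinatewise product is a diffeomorphism of $(A\cap O)\times(A'\cap O)$ onto
the simplex $\{z_j>0,\ \sum z_j=1\}$.
\end{lemma}

\begin{proof}
After changing signs, assume that $O$ is the positive orthant. Let $A\cap O$ be
nonempty and bounded. The equation $a\cdot a'=1$ for one $a\in A\cap O$ shows
that $A'\cap O$ is bounded.

Take $z$ in the simplex. The function $\sum z_j\log a_j$ is strictly concave on
$A\cap O$ and tends to $-\infty$ at the boundary, so it has exactly one critical
point. A point $a$ is critical if and only if $a'=(z_j/a_j)_j$ is orthogonal to
the directions of $A$. Since $a\cdot a'=1$, this means that $a'\in A'$. Hence
$A'\cap O$ is nonempty and the product map is bijective.

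Suppose that its differential kills a tangent vector $(v,v')$. Then
$v'_j=-a'_jv_j/a_j$, and $0=v\cdot v'=-\sum a'_jv_j^2/a_j$. So $v=v'=0$. The
converse implication follows by symmetry.
\end{proof}

We also need a standard fact. Let $G$ be an open convex polyhedron containing
no line, in an oriented real affine space $A$ of dimension $d$. Let $F_G$ be the
constant sheaf $F$ on $G$, extended by zero. If $G$ is nonempty, its closure is
homeomorphic to a closed ball when $G$ is bounded, and to a closed half-space
otherwise. Therefore
\begin{equation}\label{eq:cell}
H^p(A,F_G)=H^p(\bar G,\partial G;F)=
\begin{cases}F, & p=d,\ G\text{ nonempty and bounded},\\
0, & \text{otherwise}.\end{cases}
\end{equation}
An inclusion of two nonempty bounded $G$'s induces the identity map of $F$.

\subsection{Proof of Theorem \ref{free}}\label{pf:free}
For a local system $\LL$ on $(\C^*)^N$, let $\LL_!$ be its extension by zero to
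$\C^N$.

\begin{lemma}\label{vanishing}
Let $\LL$ have rank one over a field $F$. Then $H^p(X,\LL_!)=0$ for $p\neq k$.
\end{lemma}

\begin{proof}
Artin's theorem says that a constructible sheaf on an affine variety has no
cohomology above the complex dimension \cite[Section 4.1]{Di}. This settles
$p>k$. We will find a rank one local system $\LL'$ such that
\begin{equation}\label{eq:sheafdual}
H^p(X,\LL_!)^*\cong H^{N-1-p}(Y,\LL'_!).
\end{equation}
For $p<k$ we have $N-1-p>n$, so Artin's theorem on $Y$ will finish the proof. As
in the Fourier--Sato transform, the idea is to replace cones by dual cones.

For $m\in\Z/8$ put $\delta_m=3\pi/8$ if $m$ is even and $\delta_m=\pi/8$ if $m$
is odd. Consider the open sectors in $\C^*$
$$
S_m=\Bigl\{\,\bigl|\arg u-\tfrac{m\pi}4\bigr|<\delta_m\Bigr\},\qquad
S_m^\vee=\Bigl\{\,\bigl|\arg v+\tfrac{m\pi}4\bigr|<\tfrac\pi2-\delta_m\Bigr\}.
$$
They are dual open cones for the form $\re(uv)$. The four even sectors $S_m$
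cover $\C^*$, and their nonempty pairwise intersections are the four odd
sectors. The same holds for the $S_m^\vee$ with the parities exchanged.

Write $\LL$ as the exterior product of local systems $\LL_j$ on $\C^*$. The
covering gives a resolution
$$
0\to\bigoplus_{m\text{ odd}}F_{S_m}\xrightarrow{\ d_j\ }
\bigoplus_{m\text{ even}}F_{S_m}\to(\LL_j)_!\to0 .
$$
Here $d_j$ is a $4\times4$-matrix over $F$, with nonzero entries exactly at the
inclusions $S_m\subset S_{m\pm1}$. The transposed matrix gives an exact sequence
$$
0\to\bigoplus_{m\text{ even}}F_{S_m^\vee}\xrightarrow{\ d_j^T\ }
\bigoplus_{m\text{ odd}}F_{S_m^\vee}\to(\LL'_j)_!\to0 ,
$$
which defines a rank one local system $\LL'_j$. Let $\LL'$ be the exterior
product of the $\LL'_j$.

For $\mu\in(\Z/8)^N$ put $S_\mu=\prod S_{\mu_j}$ and
$S_\mu^\vee=\prod S_{\mu_j}^\vee$, and let $o(\mu)$ be the number of odd entries.
Exterior products of the resolutions resolve $\LL_!$ by the sheaves $F_{S_\mu}$
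in degrees $-o(\mu)$, and $\LL'_!$ by the sheaves $F_{S_\mu^\vee}$ in degrees
$o(\mu)-N$. After changing the signs of some summands, their differentials are
transposed matrices.

Let $Y^+=\{(1+is)y: s\in\R,\ y\in Y\}$. It is the real hyperplane
$\re(x\cdot y)=1$ in the complex linear span of $Y$, where $x\in X$ is arbitrary.
So $Y^+$ is a real affine space of dimension $2n+1$. Under the homeomorphism
$Y^+\cong Y\times\R$ the sheaf $\LL'_!$ is a pull-back from $Y$. Hence
$H^*(Y^+,\LL'_!)=H^*(Y,\LL'_!)$.

For each $\mu$ choose real coordinates on $\C^N$ in which $S_\mu$ is the positive
orthant. In the coordinates dual under $\re(x\cdot y)$, the cone $S^\vee_\mu$ is
the positive orthant. By Lemma \ref{convex} with $M=2N$, the set $X\cap S_\mu$ is
nonempty and bounded if and only if $Y^+\cap S_\mu^\vee$ is. Call such $\mu$ good.

Restrict the two resolutions to $X$ and $Y^+$. By \eqref{eq:cell}, each
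hypercohomology spectral sequence has a single nonzero row, so
$$
H^p(X,\LL_!)=H^{p-2k}(C),\qquad H^q(Y^+,\LL'_!)=H^{q-2n-1}(C').
$$
The complexes $C$ and $C'$ have bases indexed by the good $\mu$, in degrees
$-o(\mu)$ and $o(\mu)-N$, and their differentials are transposed. Thus $H^a(C)$
is dual to $H^{-N-a}(C')$. For $a=p-2k$ we get $q=2n+1-N-a=N-1-p$, which proves
\eqref{eq:sheafdual}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
The pair $(\hat X/\Z^N,\hat D_X/\Z^N)$ is semialgebraic, so it has the homotopy
type of a finite simplicial pair. Hence $C_*=C_*(\hat X,\hat D_X)$ is homotopy
equivalent to a bounded complex of finitely generated free $R$-modules.

The projection $\hat X/\Z^N\to X$ is proper and is a homeomorphism over $U$.
Therefore, for a residue field $F$ of $R$, the complex ${\rm Hom}_R(C_*,F)$
computes $H^*(X,\LL_!)$ for a rank one local system $\LL$ over $F$. By Lemma
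\ref{vanishing}, the homology of $C_*\otimes_RF$ lies in degree $k$. So at each
maximal ideal the minimal free model of $C_*$ has a single term, in degree $k$.
It follows that $C_*$ has no homology in other degrees and that $\HH(X)$ is
finitely generated and projective. Such modules over
$\Z[t_1^{\pm1},\dots,t_N^{\pm1}]$ are free by Swan's theorem \cite{S}.

Setting all $t_j=1$, we find that $H_*(X,D_X;\Z)$ lies in degree $k$, where it
equals $\HH(X)\otimes_R\Z$. By \eqref{eq:nerve}, $H^*(E_X)$ lies in degree $k$,
and $\Phi(X)$ is the dual lattice of $\HH(X)\otimes_R\Z$. The same holds for $Y$.
The ranks for $X$ and $Y$ agree by \eqref{eq:sheafdual}.
\end{proof}

\subsection{Proof of Lemma \ref{simplex}}\label{pf:simplex}
The hyperplane $Z$ and the point $(1,\dots,1)$ form a dual pair. By Theorem
\ref{free}, $\HH(Z)$ is free of rank one. Let $V\subset\hat Z$ be the lift, with
all $|\theta_j|<\pi/2$, of the affine space $\{z\in Z:\re z_j=1/N\text{ for all }j\}$.
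It is closed in $\hat Z$ and disjoint from $\hat D_Z$. Intersection numbers define
an $R$-linear map
$$
\HH(Z)\to R,\qquad \gamma\mapsto\sum_{m\in\Z^N}(\gamma\cdot t^mV)\,t^m .
$$
The lifted simplex meets $V$ transversally at its barycenter and meets no other
translate of $V$. So $[\Sigma]$ is mapped to $\pm1$, and it is a generator.
\qed

\subsection{Proof of Lemma \ref{alexander}}\label{pf:alexander}
Let $J=I\sqcup I'$. We claim that exactly one of the conditions $I\in K_X$ and
$I'\in K_Y$ holds. Points $x\in X_I$ and $y\in Y_{I'}$ would have $x\cdot y=0$, so
both cannot hold. If $X_I=\emptyset$, then $\sum_{j\in I}c_jx_j=1$ on $X$ for some
constants $c_j$. The vector $c$, extended by zero, lies in $Y_{I'}$.

By the claim, the form $\tp(a\wedge b)$ vanishes on $\II_X\times\II_Y$ and
identifies $\II_Y$ with the complex ${\rm Hom}(E_X,\Z)$, up to signs and grading.
Since $H^*(E_X)$ is free, $H^{n+1}(\II_Y)={\rm Hom}(\Phi(X),\Z)$. Let $\iota$ be
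the derivation $\partial/\partial\ep_1$ of $E$. Then
\begin{equation}\label{eq:homotopy}
\iota(\ep\wedge a)+\ep\wedge\iota a=a ,
\end{equation}
so $E$ is acyclic. Hence $\vp'\mapsto\ep\wedge\vp'$ is an isomorphism
$\Phi(Y)\to H^{n+1}(\II_Y)$. This proves the first statement.

The coboundary of $\varkappa$ is $\bigwedge_{j=1}^N(\ep_j\otimes1+1\otimes\ep_j)$,
which is zero in $E_X\otimes E_Y$ by the claim. By Theorem \ref{free} and the
K\"unneth formula, the class of $\varkappa$ lies in $\Phi(X)\otimes\Phi(Y)$. Fix
$\vp'$ and let $\lambda(a)=\tp(\ep\wedge a\wedge\vp')$. This functional on $E_X$
vanishes on coboundaries. It suffices to show that
$(\lambda\otimes{\rm id})\varkappa$ is cohomologous to $\vp'$. We have
$$
\varkappa=\sum_{I\sqcup I'=\{2,\dots,N\}}\sgn(I,I')\,\ep_I\otimes\ep_{I'},
\qquad\text{where }\ \ep_I\wedge\ep_{I'}=\sgn(I,I')\,\ep_{I\cup I'} .
$$
Put $b=\iota(\ep\wedge\vp')$, an element not involving $\ep_1$. If $|I|=k$ and
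$1\notin I$, then $\lambda(\ep_I)=\tp(\ep_1\wedge\ep_I\wedge b)$. This is
$\sgn(I,I')$ times the coefficient of $\ep_{I'}$ in $b$. Hence
$(\lambda\otimes{\rm id})\varkappa=b$, and $b=\vp'-\ep\wedge\iota\vp'$ by
\eqref{eq:homotopy}.
\qed

\subsection{The bilinear relation}

\begin{lemma}\label{bilinear}
Let $\{\vp_s\}$ and $\{\vp'_s\}$ be dual bases and let $\re\al_j>0$. For all
$\gamma\in\HH(X)$ and $\gamma'\in\HH(Y)$,
$$
\sum_{s=1}^\beta\int_\gamma\omega(\vp_s)\int_{\gamma'}\omega(\vp'_s)
=\B(\al)\,\langle\gamma,\gamma'\rangle\big|_{t=e^{2\pi i\al}}\ .
$$
\end{lemma}

\begin{proof}
By analytic continuation we may assume that all $\re\al_j>2$, so that the forms
are of class $C^1$. Let $\zeta=\ep_2\wedge\dots\wedge\ep_N$. It is a cocycle of
$E_Z$. Dirichlet's integral is
$$
\int_\Sigma\omega(\zeta)=\al_2\cdots\al_N\int_\Sigma
z_1^{\al_1}\prod_{j=2}^Nz_j^{\al_j-1}\,dz_2\cdots dz_N=\B(\al).
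$$
So the right side of the lemma is the integral of $\omega(\zeta)$ over
$\hat h_*(\gamma\times\gamma')$.

View $X\times Y$ as a subspace of $\C^{2N}$ with weights $(\al,\al)$. Then
$E_{X\times Y}=E_X\otimes E_Y$. Since $\hat h^*z^\al=x^\al y^\al$ and
$\hat h^*(dz_j/z_j)=dx_j/x_j+dy_j/y_j$, we have
$\hat h^*\omega(\zeta)=\omega(\varkappa)$. By Lemmas \ref{integrals} and
\ref{alexander}, we may replace $\varkappa$ by $\sum\vp_s\otimes\vp'_s$ in the
integral over $\gamma\times\gamma'$. Fubini's theorem gives the left side.
\end{proof}

\subsection{Proof of Theorem \ref{perfect}}\label{pf:perfect}
Choose dual bases of forms and arbitrary bases $\{\gamma_s\}$, $\{\gamma'_s\}$ of
cycles. Define $P_X$ and $P_Y$ by \eqref{eq:P}. Let
$Q=(\langle\gamma_s,\gamma'_u\rangle)$ and $q=\det Q\in R$. We must show that $q$
is a unit. Lemma \ref{bilinear} says that
\begin{equation}\label{eq:Q}
P_X(\al)\,P_Y(\al)^T=\B(\al)\,Q(e^{2\pi i\al}).
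\end{equation}

\smallskip\noindent
{\it Step 1. The zeros of $q$ in $(\C^*)^N$ lie on the subtori
$T_S=\{\prod_{j\in S}t_j=1\}$, $\emptyset\neq S\subset J$.}
A point outside these subtori equals $e^{2\pi i\al}$ for a generic $\al$ with
$\re\al_j>0$. By Theorem \ref{FT} and Lemma \ref{flags}, there are $\beta$ cycles
in $C_k(\hat U)\otimes_R\C_\al$ over which the integrals of the $\omega(\vp_u)$
form an invertible matrix. By \eqref{eq:base}, their relative classes are linear
combinations of the $\gamma_s$. By Lemma \ref{integrals}, the rows of that matrix
are the same combinations of the rows of $P_X(\al)$. So $P_X(\al)$ is invertible,
and likewise $P_Y(\al)$. Now \eqref{eq:Q} gives $q(e^{2\pi i\al})\neq0$.

\smallskip\noindent
{\it Step 2. We have $q(1,\dots,1)=\pm1$.}
The matrix $Q(1,\dots,1)$ is that of
$$
h_*:H_k(X,D_X;\Z)\otimes H_n(Y,D_Y;\Z)\to H_{N-1}(Z,D_Z;\Z)=\Z .
$$
We compute the dual map with the resolutions of Section \ref{sec:nerve}. The
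preimage of $Z_{\{j\}}$ is the union of $X_{\{j\}}\times Y$ and
$X\times Y_{\{j\}}$. Restriction to these two pieces gives a map of complexes
$$
h^{-1}[\,\Z_Z\to\Z_{Z_{\{j\}}}]\ \longrightarrow\
[\,\Z_X\to\Z_{X_{\{j\}}}]\boxtimes[\,\Z_Y\to\Z_{Y_{\{j\}}}],
$$
which is the identity in degree zero. Take the tensor product over $j$. It shows
that under \eqref{eq:nerve} the map $h^*$ is induced by
$\ep_j\mapsto\ep_j\otimes1+1\otimes\ep_j$.

The complex $K_Z$ is the boundary of a simplex, so $\zeta$ generates
$H^{N-1}(Z,D_Z;\Z)$. By Lemma \ref{alexander},
$h^*[\zeta]=[\varkappa]=\sum\vp_s\otimes\vp'_s$. Therefore
$Q(1,\dots,1)=\pm G\,G'^T$, where $G=(\vp_u(\gamma_s))$ and
$G'=(\vp'_u(\gamma'_s))$ are the matrices of the evaluation pairings. They are
unimodular by the last paragraph of Section \ref{pf:free}.

\smallskip\noindent
{\it Step 3. The element $q$ is a unit.}
Suppose that $q$ has a zero in $(\C^*)^N$. Its zero set then has an irreducible
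component of codimension one. By Step 1, this component is contained in some
$T_S$. As $T_S$ is an irreducible hypersurface, they coincide. But $T_S$ contains
$(1,\dots,1)$, contrary to Step 2. So $q$ has no zeros, and it is an integer
multiple of a monomial. By Step 2 the integer is $\pm1$.
\qed

\subsection{Proof of Theorem \ref{real}}\label{pf:real}
The first two statements are Lemma \ref{convex}. They give
$\langle[\Delta],[\Delta^\vee]\rangle=1$. Let $\Delta_1\neq\Delta_2$. Then $h$ maps
$\Delta_1\times\Delta_2^\vee$ into a domain $G$ of $Z$ other than $\Sigma$, and the
boundary into $\partial G$. The coordinates take both signs on $G$, so $G$ is
unbounded and $H_*(\bar G,\partial G)=0$. The class
$\hat h_*([\Delta_1]\times[\Delta_2^\vee])$ comes from a lift of $(\bar G,\partial G)$,
so it vanishes.

The proof of \eqref{eq:nerve} applies to $X_\R$, which has the same nerve. With
\eqref{eq:cell}, it shows that there are $\beta$ bounded domains. We thus have two
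systems of $\beta$ elements, in free modules of rank $\beta$, whose pairing matrix
is the identity. They are dual bases.
\qed

\subsection{Proof of Theorem \ref{main}}\label{pf:main}
For dual bases of cycles $Q={\rm Id}$, and \eqref{eq:Q} is the required identity.

It remains to continue the periods. Apply Step 1 of Section \ref{pf:perfect} to an
$\al$ for which the $e^{2\pi i\al_j}$ are algebraically independent. The $\beta$
cycles found there have independent periods, so they span $\HH(X)\otimes_R\C_\al$.
Here $\C_\al$ is an extension of the fraction field of $R$. Hence the cokernel of
$H_k(\hat U;\Z)\to\HH(X)$ is a torsion module. For $\gamma\in\HH(X)$, choose a
nonzero $p\in R$ such that $p\gamma$ is represented by a compact cycle $c$ in
$\hat U$. Then
$$
p(e^{2\pi i\al})\int_\gamma\omega(\vp)=\int_c\omega(\vp)
$$
for all $\al$ with $\re\al_j>0$, and the right side is an entire function of $\al$.
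The same applies to $Y$.
\qed

\section{Appendix A: Dixon's determinant}

It is asked in \cite{MV} whether \eqref{eq:MV} is related to the work of Dixon
\cite{D}. Here is one relation. Let $a_1<\dots<a_N$ be real and
$w(u)=\prod(u-a_j)$. Let $p$ and $q$ run over the monic polynomials of degrees $k$
and $n$. By Lagrange interpolation,
$$
X=\bigl\{\bigl(p(a_j)\bigr)_j\bigr\},\qquad
Y=\bigl\{\bigl(q(a_j)/w'(a_j)\bigr)_j\bigr\}
$$
is a dual pair. Fix $k$ of the intervals $(a_s,a_{s+1})$. The polynomials $p$ with a
root in each of them form a bounded domain $\Delta$. The polynomials $q$ with a root
in each of the other $n$ intervals form $\Delta^\vee$. Dual bases of forms are $\ep_I$
and $\sgn(I,I')\,\ep_{I'}$, where $I\sqcup I'=\{2,\dots,N\}$ and $|I|=k$.

Take the roots as variables of integration. Apart from signs, phases, and the factor
$\prod|w'(a_j)|^{-\al_j}$ for $Y$, the periods of $X$ and $Y$ become the minors of
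orders $k$ and $n$ of the matrix
$$
M=\Bigl(\int_{a_s}^{a_{s+1}}\prod_l|u-a_l|^{\al_l}\,\frac{\al_j\,du}{u-a_j}\Bigr),
\qquad 1\leq s\leq N-1,\quad 2\leq j\leq N .
$$
Each diagonal entry of Theorem \ref{main} is then a Laplace expansion of
$$
\det M=\pm\,\B(\al)\prod_j|w'(a_j)|^{\al_j},
$$
which is a form of Dixon's determinant evaluation. Dixon's general transformation
between integrals of different dimensions compares the weights $\al$ and $-\al$. We
do not derive it here.

\section{Appendix B: Exponential factors}

Let $X,Y\subset\R^N$ be affine subspaces of dimensions $k$ and $N-k$ whose directions
are orthogonal. Then $x\cdot y=f(x)+g(y)$ for affine functions $f$ on $X$ and $g$ on
$Y$. In this appendix $\omega$ is formed with $\prod|x_j|^{\al_j}$ in place of $x^\al$.

\begin{theorem}
Let $\re\al_j>0$. Let $O$ and $O'$ be open orthants, each meeting both $X$ and $Y$.
Then
$$
\sum_{\substack{I\sqcup I'=J\\ |I|=k}}\sgn(I,I')
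\int_{X\cap O}e^{-f}\omega(\ep_I)\int_{Y\cap O'}e^{-g}\omega(\ep_{I'})
=\pm\,\delta_{O,O'}\prod_{j=1}^N\Gamma(\al_j+1),
$$
where the sign depends only on the orientations.
\end{theorem}

\begin{proof}
Take $y^0\in Y\cap O$. The formula $f(x)=x\cdot y^0-g(y^0)$ gives $f\geq c|x|-c'$ on
$X\cap O$, with $c>0$. The same holds for $g$ on $Y\cap O'$. So the integrals converge
absolutely, and $h$ is a proper map from $(X\cap O)\times(Y\cap O')$ to an open orthant.
The left side is the integral of
$h^*\bigl(e^{-\sum z_j}\omega(\ep_J)\bigr)$.

If $O\neq O'$, then $\sum z_j$ is bounded below on the image of $h$ but not on the target
orthant. So $h$ has degree zero. The integral vanishes, by applying this to compactly
supported cutoffs of the form and using dominated convergence.

If $O=O'$, then $h$ is a local diffeomorphism by the computation in Lemma \ref{convex}.
Being proper, it is a diffeomorphism onto the positive orthant. The integral is then
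$\pm\prod_j\al_j\int_0^\infty e^{-z}z^{\al_j-1}dz$.
\end{proof}

\end{document}
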